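\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{OP}{Open Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\S}{\mathbb{S}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\partial}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\En}{\mathcal{E}}

\title[A short proof of regularity for lattice harmonic maps]
{A short proof of H\"older regularity for\\ lattice based harmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

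\begin{abstract}
Garban and de Montgolfier recently showed that energy minimizing maps from a box of $\Z^2$ to $\S^{N-1}$, $N\geq 3$, are H\"older continuous in the bulk, uniformly in the boundary conditions. This note gives a short and elementary proof, with an exponent and a constant which do not depend on $N$.

We compare the minimizer with two explicit configurations, obtained by reflecting spins in a random hyperplane and by pulling them towards a random point. The first comparison bounds the oscillation by the energy, and the second bounds the energy by the oscillation.

The same two comparisons give their energy estimates in all dimensions, as well as their small gradient estimate for the spin-$O(N)$ model at low temperature.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Energy minimizing maps from a planar domain to a compact manifold are H\"older continuous, by a theorem of Morrey \cite{Morrey}. For the target $\S^2$, Hardt, Kinderlehrer and Lin \cite{HKL} found that the energy of a minimizer on a compact subset of the domain obeys a bound in which the boundary data do not appear. Garban and de Montgolfier \cite{GM}, motivated by the spin-$O(N)$ model, have carried this theory over to the lattice. Our aim is to give a simpler proof of their H\"older estimate.

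Let $\Lambda_n=\{-n,\dots,n\}^d$. For a finite set $\Lambda\subset\Z^d$, let $\p\Lambda$ be the set of sites of $\Lambda$ with a neighbor outside $\Lambda$, and let
\[
\En_\Lambda(\sigma):=\sum_{i\sim j\in\Lambda}|\sigma_i-\sigma_j|^2\,,
\]
where each edge is counted once. (This is $2\,\mathrm{DE}_\Lambda$ in the notation of \cite{GM}.)

\begin{definition}[Lattice based harmonic maps]
A map $\sigma:\Lambda\to\S^{N-1}$ is harmonic if $\En_\Lambda(\sigma)\leq\En_\Lambda(\tau)$ for every $\tau:\Lambda\to\S^{N-1}$ which agrees with $\sigma$ on $\p\Lambda$. A map on $\Z^d$ is harmonic if all its restrictions to finite sets are.
\end{definition}

The main result is the H\"older estimate of \cite[Theorem 1.2]{GM}, in the following form.

\begin{theorem}\label{th.H}
Let $d=2$, $N\geq3$ and $\alpha=10^{-8}$. For every $n\geq1$, every harmonic map $\sigma:\Lambda_n\to\S^{N-1}$, whatever its boundary values, and all $x,y\in\Lambda_n$,
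\begin{equation}\label{e.H}
|\sigma_x-\sigma_y|\leq 4\,t^{\alpha}\,,\qquad\text{where}\quad
t:=\frac{\dist(x,y)}{\dist(x,\p\Lambda_n)\wedge\dist(y,\p\Lambda_n)}\wedge1\,.
\end{equation}
(We set $t=1$ if the denominator vanishes.)
\end{theorem}

Letting $n\to\infty$ gives a Liouville theorem.

\begin{corollary}
For $N\geq 3$, every harmonic map $\Z^2\to\S^{N-1}$ is constant.
\end{corollary}

\begin{remark}[The prefactor]\label{r.two}
The statement in \cite{GM} is printed with the prefactor $2$. The proof given there ends with an unspecified factor $O(1)$ and sets aside the pairs with $t$ of order one, so the bound it establishes is $C(N)\,t^{\alpha(N)}$. Theorem \ref{th.H} gives this bound in full, with absolute constants. Since $|\sigma_x-\sigma_y|\leq2$, it also gives
\[
|\sigma_x-\sigma_y|\leq 2^{1+\varepsilon}\,t^{\varepsilon\alpha}\quad\text{for all }\varepsilon\in(0,1],
\qquad
|\sigma_x-\sigma_y|\leq 2\,t^{\alpha/2}\quad\text{if }t\leq t_0:=4^{-1/\alpha}.
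\]
So any prefactor larger than $2$ works for all pairs, and $2$ itself works for $t\leq t_0$. We do not obtain the prefactor exactly $2$ for $t_0<t<1$, and neither does the argument of \cite{GM}. See Open Problem \ref{op.two}.
\end{remark}

The proof in \cite{GM} starts from an interpolation inequality for discrete harmonic extensions. This rests on a Poisson kernel estimate and on a path counting lemma, both taken from \cite{GM2}. The extension is then projected to the sphere from a random center and corrected by a bi-Lipschitz map. A discrete differential inequality bounds the energy in the bulk, and a second iteration makes it decay like a power. Finally, a unit flow with pointwise bounds and a dyadic decomposition turn the energy decay into a H\"older bound.

The proof below uses no harmonic extension, no potential theory and no flow, and it has a single iteration. We work directly with the oscillation $\omega(r)$ of $\sigma$ on $\Lambda_r$. Two explicit competitors, one for each inequality, give
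\[
\omega(r)^2\,\log(R/r)\;\leq\;8\,\En_{\Lambda_R}(\sigma)\;\leq\;C\,\omega(2R)^2\,.
\]
The oscillation is therefore halved when the scale is divided by a large constant, and this is the theorem. The complete argument occupies Subsections \ref{ss.osc}--\ref{ss.HR}.

The ideas have classical sources. Combining a maximum principle, the Courant--Lebesgue lemma and a Caccioppoli inequality is a standard route to regularity for scalar equations in the plane; see the survey \cite{Mooney}. The first two were applied to minimizing maps from surfaces by Jost \cite{Jost}. Reflecting spins in a random hyperplane is the move of Wolff's algorithm \cite{Wolff}, and measuring angles by random hyperplanes is Crofton's formula, used as in \cite{GW}. For the Caccioppoli inequality for sphere-valued minimizers in the continuum, see \cite{HKL} and \cite[Section 4]{MMS}. Our proof of its lattice version uses a cut-off and an absorption argument in the manner of Giaquinta and Giusti \cite{GG}. Like \cite{GM}, it borrows from \cite{HKL} the idea of averaging out the singularity of the radial projection. What we add is the observation that this route is very short on the lattice. The reflection needs no smallness assumption, and putting the randomness inside the cut-off leaves the boundary values untouched, so that no correction is needed.

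\medskip

The two other main results of \cite{GM}, Theorems 1.5 and 1.8 there, follow from the same two competitors. Neither is used in the proof of Theorem \ref{th.H}.

\begin{theorem}\label{th.DE}
Let $d,N,n\geq2$. Every harmonic map $\sigma:\Lambda_n\to\S^{N-1}$ satisfies
\[
\En_{\Lambda_{\lfloor n/2\rfloor}}(\sigma)\leq
\begin{cases}C_d\,n^{d-2}&\text{if }N\geq3,\\ C_d\,n^{d-2}\log^2n&\text{if }N=2.\end{cases}
\]
If $d=2$, $N\geq3$ and $1\leq L\leq n/2$, then $\En_{\Lambda_L}(\sigma)\leq C(L/n)^{2\alpha}\leq C'/\log(n/L)$.
\end{theorem}

Let $\P^{\bar\sigma}_{\Lambda,\beta}$ be the spin-$O(N)$ measure in $\Lambda$. The spins on $\p\Lambda$ are equal to $\bar\sigma$, and the others have density proportional to $\exp(-\frac\beta2\En_\Lambda(\sigma))$ with respect to the product of uniform probability measures on $\S^{N-1}$.

\begin{theorem}\label{th.SG}
Let $d=2$, $N\geq3$ and $\kappa=1/\alpha$. Let $\delta\in(0,1]$ and $L=2\lceil(8/\delta)^\kappa\rceil$. For all $\beta\geq C_N\,\delta^{-6\kappa-3}$ and all boundary conditions $\bar\sigma$,
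\[
\P^{\bar\sigma}_{\Lambda_L,\beta}\big[\,|\sigma_i-\sigma_j|>\delta\text{ for some }i\sim j\in\Lambda_{L/2}\,\big]<\delta\,.
\]
\end{theorem}

\noindent\textbf{Notations.}
We write $|\cdot|$ for the Euclidean norm of $\R^N$. The distance $\dist$ may be the $\ell^1$, $\ell^2$ or $\ell^\infty$ distance; in each case $\dist(x,\p\Lambda_n)=n-\|x\|_\infty$. Radii of boxes are integers. Constants $C,C_d,C_N,\dots$ depend only on their subscripts and may change from line to line. We have not tried to optimize the numerical constants.

\section{H\"older regularity for harmonic maps \texorpdfstring{$\sigma:\Z^2\to\S^{N-1}$}{from the square lattice to spheres}}\label{s.H}

Until Subsection \ref{ss.DE}, we take $d=2$ and $N\geq3$. Fix a harmonic map $\sigma$ on $\Lambda_n$, and note that it is harmonic on every smaller box as well. Set
\[
\omega(r):=\max_{i\in\Lambda_r}|\sigma_i-\sigma_0|\quad(r\leq n),
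\qquad
H(r):=\sum_{\substack{i\sim j\\ \{i,j\}\cap\Lambda_r\neq\emptyset}}|\sigma_i-\sigma_j|^2\quad(r<n).
\]
Both functions are nondecreasing, and $\omega\leq2$.

\subsection{Oscillation estimate via a random reflection}\label{ss.osc}

For $k\geq1$, the boundary $\p\Lambda_k$ is a cycle with $8k$ edges. The length of its image controls the oscillation inside.

\begin{lemma}\label{l.osc}
For $1\leq k\leq n$,
\[
\omega(k)\leq\ell(k):=\sum_{i\sim j\in\p\Lambda_k}|\sigma_i-\sigma_j|\,.
\]
\end{lemma}

\begin{proof}
Let $v$ be uniform on $\S^{N-1}$ and let $s_i:=v\cdot\sigma_i$. Almost surely no $s_i$ vanishes. Say that $v$ \emph{separates} $i$ and $j$ if $s_is_j<0$. By projecting $v$ on a plane containing $\sigma_i$ and $\sigma_j$, we see that this has probability $\theta_{ij}/\pi$, where $\theta_{ij}$ is the angle between the two spins.

If $s$ has constant sign on $\p\Lambda_k$, then it has constant sign on $\Lambda_k$. Indeed, suppose that $s>0$ on $\p\Lambda_k$, and replace $\sigma_i$ by $\sigma_i-2s_iv$ at each site of $\Lambda_k$ where $s_i<0$. This lowers $|\sigma_i-\sigma_j|^2$ by $4|s_is_j|$ if $i$ and $j$ are separated, and does not change it otherwise. By minimality no two neighbors in $\Lambda_k$ are separated, and $\Lambda_k$ is connected.

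Now fix $z\in\Lambda_k$. Whenever $v$ separates $0$ and $z$, the sign of $s$ must change at least twice around the cycle $\p\Lambda_k$. Taking expectations gives
\[
2\,\theta_{0z}\leq\sum_{i\sim j\in\p\Lambda_k}\theta_{ij}\,.
\]
The lemma follows since $|\sigma_i-\sigma_j|\leq\theta_{ij}\leq\frac\pi2|\sigma_i-\sigma_j|$.
\end{proof}

\subsection{Dirichlet energy estimate via a random contraction}\label{ss.cacc}

\begin{lemma}\label{l.cacc}
For $0\leq r<R\leq n$,
\[
(R-r)\,H(r)\leq 4\cdot10^5\,R\,\omega(R)^2\,.
\]
\end{lemma}

\begin{proof}
Write $\omega=\omega(R)$. We first prove that for all integers $r,h\geq0$ with $r+h<R$,
\begin{equation}\label{e.layer}
H(r)\leq54\,\big(H(r+h)-H(r)\big)+1728\,\frac{R\,\omega^2}{h+1}\,.
\end{equation}

\smallskip\noindent\textbf{Step 1: the competitor.}
Let $B\subset\R^N$ be the closed ball with center $\sigma_0$ and radius $\omega$, which contains $\sigma(\Lambda_R)$. Let $Y$ be uniform in $B$. For $i\in\Lambda_R$, set
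\[
\eta_i:=\frac{(\|i\|_\infty-r)_+}{h+1}\wedge1\,,\qquad
w_i:=\eta_i\sigma_i+(1-\eta_i)Y\,,\qquad
\tau_i:=\frac{w_i}{|w_i|}\,.
\]
The point $w_i$ is uniform in a ball, possibly of radius zero, which contains the unit vector $\sigma_i$. If the radius of this ball is at most $1/3$, then $|w_i|\geq1/3$. If it is larger, we compare volumes. In both cases,
\begin{equation}\label{e.tail}
\P\big[|w_i|<\rho\big]\leq1\wedge(3\rho)^N\qquad\text{for all }\rho>0.
\end{equation}
So $\tau$ is almost surely well defined and, because $N\geq3$,
\begin{equation}\label{e.moment}
\E\,|w_i|^{-2}\leq\int_0^\infty1\wedge(9/u)^{3/2}\,du=27\,.
\end{equation}

\smallskip\noindent\textbf{Step 2: its energy.}
Label each edge $i\sim j$ of $\Lambda_R$ so that $\eta_i\leq\eta_j$. We have
\[
w_i-w_j=\eta_i(\sigma_i-\sigma_j)+(\eta_i-\eta_j)(\sigma_j-Y)\,,\qquad|\sigma_j-Y|\leq2\omega\,,
\]
and
\[
|w_i|\,|w_j|\,|\tau_i-\tau_j|^2=2|w_i|\,|w_j|-2\,w_i\cdot w_j\leq|w_i-w_j|^2\,.
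\]
By \eqref{e.moment} and Cauchy--Schwarz, $\E\big[|w_i|^{-1}|w_j|^{-1}\big]\leq27$. Hence
\begin{equation}\label{e.edge}
\E\,|\tau_i-\tau_j|^2\leq54\,\eta_i^2\,|\sigma_i-\sigma_j|^2+216\,\omega^2(\eta_i-\eta_j)^2\,.
\end{equation}
Sum this over the edges meeting $\Lambda_{r+h}$. Since $\tau=\sigma$ outside $\Lambda_{r+h}$, minimality shows that the left side adds up to at least $H(r+h)\geq H(r)$. The first term on the right vanishes on the edges meeting $\Lambda_r$. In the second term, $\eta$ varies only across $h+1$ layers of at most $8R$ edges each, by $1/(h+1)$ on each such edge. This proves \eqref{e.layer}.

\smallskip\noindent\textbf{Step 3: choice of $r$ and $h$.}
It is enough to prove the lemma for the $r\in\{0,\dots,R-1\}$ which maximizes $(R-r)H(r)$. Take $h=\lfloor(R-r)/109\rfloor$. By maximality,
\[
H(r+h)\leq\frac{R-r}{R-r-h}\,H(r)\leq\frac{109}{108}\,H(r)\,,
\]
so the first term on the right of \eqref{e.layer} is at most $H(r)/2$. As $h+1\geq(R-r)/109$, we conclude that
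\[
(R-r)H(r)\leq2\cdot1728\cdot109\,R\,\omega^2\leq4\cdot10^5\,R\,\omega^2\,.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{th.H}}\label{ss.HR}

Define the integer $M$ by $2M=2^{1/\alpha}$, so that $\log M>6\cdot10^7$. Let $r\geq1$ with $2Mr\leq n$. For $r\leq k\leq Mr$, Lemma \ref{l.osc} and Cauchy--Schwarz give
\[
\omega(r)^2\leq\ell(k)^2\leq8k\,\En_{\p\Lambda_k}(\sigma)\,.
\]
Divide by $k$ and sum over these disjoint cycles. By Lemma \ref{l.cacc} with radii $Mr$ and $2Mr$,
\begin{equation}\label{e.key}
\omega(r)^2\log M\leq8\,H(Mr)\leq 64\cdot10^5\,\omega(2Mr)^2\,.
\end{equation}
Thus $\omega(r)\leq\frac12\,\omega(2Mr)$. Given $1\leq r\leq n$, we can apply this $m=\lfloor\alpha\log_2(n/r)\rfloor$ times in a row, and we get
\begin{equation}\label{e.decay}
\omega(r)\leq2\cdot2^{-m}\leq4\,(r/n)^\alpha\,.
\end{equation}
Finally, \eqref{e.H} is trivial if $x=y$ or $t=1$. Otherwise it follows from \eqref{e.decay}, applied in the box with center $x$ and radius $\dist(x,\p\Lambda_n)$, with $r=\|x-y\|_\infty$. \qed

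\begin{remark}
The assumption $N\geq3$ was used only in \eqref{e.moment}. It is necessary, since there are non-constant harmonic maps $\Z^2\to\S^1$ \cite[Proposition 1.4]{GM}.
\end{remark}

\subsection{Proof of Theorem \ref{th.DE}}\label{ss.DE}

Let first $N\geq3$. The dimension enters the proof of Lemma \ref{l.cacc} only through the number of edges in a layer, which is now at most $2d(2R)^{d-1}$. With $R=n$ and $\omega\leq2$ we get $(n-r)H(r)\leq C_d\,n^{d-1}$, and we take $r=\lfloor n/2\rfloor$. When $d=2$, Lemma \ref{l.cacc} and \eqref{e.decay} also give $H(L)\leq C\,\omega(2L)^2\leq C(L/n)^{2\alpha}$.

Let now $N=2$. We use the same competitor with $R=n$, and call a site $i$ \emph{bad} if $|w_i|<1/n$. By \eqref{e.tail} this has probability at most $9/n^2$. The edges with a bad endpoint therefore contribute at most $C_d\,n^{d-2}\leq C_d\,n^{d-1}/(h+1)$ to the expected energy of $\tau$. For the other edges, we replace \eqref{e.moment} by
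\[
\E\big[|w_i|^{-2}\,\mathbf 1_{i\text{ is not bad}}\big]\leq\int_0^{n^2}1\wedge(9/u)\,du\leq A:=18\log n\,.
\]
Then \eqref{e.layer} becomes
\[
H(r)\leq2A\,\big(H(r+h)-H(r)\big)+C_d\,A\,\frac{n^{d-1}}{h+1}\,.
\]
Step 3, with $4A+1$ in place of $109$, gives $(n-r)H(r)\leq C_d\,A^2n^{d-1}$ for all $r<n$. Again we take $r=\lfloor n/2\rfloor$. \qed

\section{From ground states to low temperatures}\label{s.T}

In this section $d=2$ and $N\geq3$. Both comparisons tolerate a small error in the energy. As a result, one estimate on the Gibbs measure of the whole box replaces the layer by layer exploration of \cite{GM}.

\subsection{Almost harmonic maps}

Say that $\sigma$ is \emph{$\gamma$-harmonic} on $\Lambda$ if $\En_\Lambda(\sigma)\leq\En_\Lambda(\tau)+\gamma^2$ for every $\tau$ which agrees with $\sigma$ on $\p\Lambda$. This property passes to smaller boxes, with the same $\gamma$.

\begin{lemma}\label{l.almost}
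There is a constant $K_N\geq1$ such that every $\gamma$-harmonic map on $\Lambda_n$ satisfies
\[
\omega(r)\leq4\,(r/n)^\alpha+K_N\,n^2\gamma\qquad\text{for }1\leq r\leq n.
\]
\end{lemma}

\begin{proof}
In the proof of Lemma \ref{l.osc}, if two neighbors are separated then the reflection saves at least $4\min_is_i^2$. The claim on signs thus remains true unless $|s_i|\leq\gamma$ for some $i\in\Lambda_n$. This event has probability at most $C_Nn^2\gamma$, because each $s_i$ has a bounded density. Hence $\omega(k)\leq\ell(k)+\varepsilon$ with $\varepsilon=C_Nn^2\gamma$.

In the proof of Lemma \ref{l.cacc}, the right side of \eqref{e.layer} gains a term $\gamma^2$, so the bound in that lemma gains a term $2R\gamma^2$. Therefore \eqref{e.key} becomes
\[
(\omega(r)-\varepsilon)_+^2\log M\leq64\cdot10^5\,\omega(2Mr)^2+32\,\gamma^2\,,
\]
and $\omega(r)\leq\frac12\,\omega(2Mr)+\varepsilon+\gamma$. Iterating as before adds at most $2(\varepsilon+\gamma)$ to the right side of \eqref{e.decay}.
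\end{proof}

\subsection{Proof of Theorem \ref{th.SG}}

Let $\gamma=\delta/(2K_NL^2)$. Suppose that $\sigma$ is $\gamma$-harmonic on $\Lambda_L$, and let $i\sim j\in\Lambda_{L/2}$. Lemma \ref{l.almost}, applied in $i+\Lambda_{L/2}$ with $r=1$, gives
\[
|\sigma_i-\sigma_j|\leq4\,(2/L)^\alpha+K_NL^2\gamma\leq\delta\,.
\]
It remains to bound the probability that $\sigma$ is not $\gamma$-harmonic.

Let $\sigma^*$ be a harmonic map with boundary values $\bar\sigma$, and let $\rho=\gamma^2/(144L^2)$. The box $\Lambda_L$ has at most $9L^2$ sites and $18L^2$ edges. Moving each interior spin of $\sigma^*$ by at most $\rho$ changes each term $2-2\sigma_i\cdot\sigma_j$ of the energy by at most $4\rho$, and the total by at most $\gamma^2/2$. The configurations obtained in this way have product measure at least $(c_N\rho^{N-1})^{9L^2}$, for some $c_N\in(0,1)$. This bounds the partition function from below, and gives
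\[
\P^{\bar\sigma}_{\Lambda_L,\beta}\big[\En_{\Lambda_L}(\sigma)>\En_{\Lambda_L}(\sigma^*)+\gamma^2\big]
\leq e^{-\beta\gamma^2/4}\,\big(c_N\rho^{N-1}\big)^{-9L^2}.
\]
We have $L^2\leq C\delta^{-2\kappa}$, $\gamma^{-2}\leq C_N\delta^{-4\kappa-2}$ and $\log(1/\rho)\leq C_N/\delta$. The right side is thus less than $\delta$ once $\beta\geq C_N\delta^{-6\kappa-3}$ with $C_N$ large enough. \qed

\section{An open problem}

\begin{OP}\label{op.two}
Does \eqref{e.H} hold for all pairs with the prefactor exactly $2$, for some $\alpha>0$? This would imply that $\sigma_x\neq-\sigma_y$ whenever $t<1$, which one cannot deduce from a bound $Ct^\alpha$ by lowering the exponent. By Remark \ref{r.two}, it would be enough to find $c>0$ such that $|\sigma_x-\sigma_y|\leq2-c$ whenever $t<1$.
\end{OP}

\end{document}
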